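\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ve}{\varepsilon}

\title{Exact form of the free energy singularity\\
of the asymmetric six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of the antiferroelectric asymmetric six-vertex model is
determined in a full neighborhood of the curve that bounds the ordered
phase in the $(h,v)$ plane. It is proven, with no hypothesis on the
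Bethe roots, that outside this curve $f=f_0-AD^{3/2}-BD^2$, where $D$ is
an explicit function of the two fields and $A$, $B$ are analytic. Thus
$f$ is a convergent power series in the square root of the distance from
the phase boundary. Its first three singular terms are computed. The
known exponents $3/2$ and $3$ follow, and the amplitude previously found
in the tangential direction is corrected. On a cylinder of width $N$, a
single formula describes the crossover from the Pokrovsky-Talapov
correction, of order $N^{-3}$, to the gaussian one, of order $N^{-2}$.
\end{abstract}

\section{Introduction}
In the asymmetric six-vertex model, arrows on the links of a square
lattice obey the ice rule and are coupled to a uniform field $(h,v)$
\cite{SYY,LW,No}. This paper deals with the antiferroelectric regime,
where the weights are parametrized by $\gamma>0$ and $0<u<\gamma$.
According to the Bethe-ansatz solution, the free energy $f(h,v)$ keeps
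its zero field value $f_0$ inside a closed curve $\Gamma$, and an
incommensurate phase begins outside. If the graph of $f$ is read as the
surface of a crystal, $\Gamma$ is the edge of a facet.

The behavior of $\delta f=f-f_0$ near $\Gamma$ has been studied along
straight lines. Lieb and Wu \cite{LW} obtained the exponent $3/2$ on the
axis $h=0$, and the two points with vertical tangent were treated in
\cite{ADW}. Albertini \cite{Al} (see also \cite{DWA}) considered an
arbitrary point of $\Gamma$ and found
\be\label{old}
\delta f\sim\mbox{const}\,|\delta h|^{3/2}\ \ \mbox{(transversal lines)},
\qquad
\delta f\sim c_\pm\,\delta h^3\ \ \mbox{(tangent, $\pm\delta h>0$)}.
\ee
The singularity as a function of both fields was left open there. A
two-variable scaling form is given in \cite{PR}, at leading order, for
the boundary of the frozen phases. It has also been predicted that the
Hessian determinant
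\[
\cH=f_{hh}f_{vv}-f_{hv}^2
\]
tends to $1/\pi^2$ at $\Gamma$ \cite{AAY}, and that in the incommensurate
phase it fixes the gaussian coupling seen in the finite size corrections
\cite{NK}.

These results are not rigorous. Those based on the Bethe-ansatz assume
that the roots of the largest eigenvalue condense on a curve. For $h=0$
the roots are real and condensation is a theorem \cite{Ko,DKKMT}.
Complex roots have recently been controlled for square ice \cite{BO},
and domain-wall limit shapes in the antiferroelectric regime have been
announced on the basis of the same strategy \cite{Bu}. To our knowledge,
the singularity on $\Gamma$ has neither been proven along the whole
curve nor been described to all orders. Both things are done here.

Let $I$, $I'$ be the complete elliptic integrals of moduli $k$, $k'$,
with $I'/I=\gamma/\pi$. Put $\omega=2Iu/\pi$ and
\be\label{D}
D(h,v)=\dn(\omega;k')\cosh h\cosh v+\cn(\omega;k')\sinh h\sinh v-1 .
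\ee
The curve $\Gamma$ is the oval $D=0$. Its usual parametrization
$(\overline h(b),\overline v(b))$ is recalled in section 2. Let
$\kappa(b)>0$ be its curvature, and set
\[
w(b)=\sqrt{\overline h'(b)^2+\overline v'(b)^2},\qquad
x_0=\frac1\pi\Big(1+2\sum_{m\ge1}\frac{e^{-m\gamma}}{\cosh m\gamma}\Big).
\]

\medskip\noindent{\bf Theorem A.} {\em Let $\gamma>0$, $0<u<\gamma$.
Then $f=f_0$ for $D\le0$. There are real analytic functions $A>0$ and
$B$, defined in a neighborhood of the whole curve $\Gamma$, such that in
this neighborhood
\be\label{main}
f=f_0-A\,D^{3/2}-B\,D^2\qquad\mbox{for }D\ge0 .
\ee
At distance $d$ from $\Gamma$, on the outer normal through the point $b$,
\be\label{series}
\delta f=-\sum_{j\ge3}c_j(b)\,d^{j/2},\qquad
c_3=\frac{2\sqrt2}{3\pi\sqrt\kappa},\qquad
c_4=\frac{2x_0}{3\pi\kappa w}.
\ee
The $c_j$ are analytic, and the series converges for small $d$,
uniformly in $b$.}
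\medskip

So $f$ has a square root branch point on $\Gamma$ and no weaker
singularity hidden behind it. The term of order $5/2$ is given in
(\ref{five}). Two consequences of (\ref{series}) should be noted. For a
displacement with outer normal component $\delta_n$ and tangential
component $\delta_t$,
\be\label{two}
\delta f=-\frac{\big[\max(2\delta_n+\kappa\delta_t^2,\,0)\big]^{3/2}}
{3\pi\sqrt\kappa}+O(\delta_n^2+\delta_t^4),
\ee
and
\be\label{hess}
\cH=\frac1{\pi^2}\Big(1+\frac{2x_0}{w}\sqrt{\frac{2d}{\kappa}}+O(d)\Big).
\ee
Eq.~(\ref{two}) contains both exponents in (\ref{old}), and it confirms
the transversal amplitude of \cite{Al}. On the tangent it gives
$\delta f\sim-\kappa|\delta_t|^3/3\pi$, so that $c_+=-c_-$. This corrects
Eq.~(38) of the arXiv version of \cite{Al}, where $c_\pm$ depend on $x_0$
and are not opposite unless the tangent is horizontal.

The second result describes how the singularity is rounded on a cylinder
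of even width $N$, whose free energy is called $f_N$. Write the upper arc
of $\Gamma$ as $v=V(h)$, $|h|<h_c$, and set $\mu=v-V(h)$. Let $y^*=-f_v$
and $\chi=-f_{vv}$ be the bulk polarization and susceptibility, with
$1/\chi=0$ at $\mu=0$.

\medskip\noindent{\bf Theorem B.} {\em For every $h_0<h_c$ there is
$\mu_0>0$ such that, uniformly in $|h|\le h_0$ and $0\le\mu\le\mu_0$,
\be\label{fss}
f_N=f+\frac{3\xi^2-\pi\sqrt{\cH}}{6\chi N^2}
+\frac{\pi^2|V''(h)|}{6N^3}(\xi^3-\xi)
+O\Big(\frac{\sqrt\mu}{N^3}+\frac1{N^4}\Big),
\ee
where $\xi\in[-1,1]$ is such that $Ny^*+\xi$ is an even integer.}
\medskip

At fixed $\mu>0$, the $N^{-2}$ term is that of a gaussian model of
central charge one and coupling $2/\pi\sqrt{\cH}$, as predicted by Noh
and Kim \cite{NK}. In the window $\mu=\pi^2|V''|x^2/2N^2$, with $x\ge0$
fixed, (\ref{fss}) becomes
\be\label{window}
\lim_{N\to\infty}N^3(f_N-f_0)=\frac{\pi^2|V''|}{6}
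\min_{L=0,2,4,\ldots}(L^3-L-3x^2L),
\ee
with level crossings at $x=1,3,5,\ldots$ Theorem B, unlike Theorem A,
leaves out the two points $h=\pm h_c$, where a different finite size
scaling is expected \cite{ADW,Kim}.

The plan is the following. Section 2 fixes the notation and states the
results taken from the literature. In section 3 the Bethe equations are
solved near half filling, and in section 4 the largest eigenvalue of each
sector is expanded. Sections 5 and 6 prove Theorems A and B. Two facts
that do not involve the Bethe-ansatz are proven in the appendix.

\section{Definitions and known facts on the Bethe-ansatz}
The four vertices at which both lines keep their orientation have weights
\[
e^{\pm(h+v)}\frac{\sinh(\gamma-u)}{\sinh\gamma},\qquad
e^{\pm(h-v)}\frac{\sinh u}{\sinh\gamma},
\]
where $+h$ goes with right arrows and $+v$ with up arrows. The other two
have weight $1$. The row-to-row transfer matrix on $N$ columns, $N$ even,
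conserves the number $n$ of down arrows. We set $L=N-2n$ and $y=L/N$.
Each block is nonnegative and irreducible, so its largest eigenvalue
$\Lambda_L$ is simple and analytic in real $h$. Reversal of the arrows
gives $\Lambda_{-L}(h,v)=\Lambda_L(-h,-v)$. The free energies are
\[
f_N=-\frac1N\max_L\ln\Lambda_L,\qquad f=\lim_{N\to\infty}f_N .
\]
The appendix shows that the limit exists, that $f(h,v)=f(v,h)$, and that
for even $0<L'<L\le N$ and bounded fields
\be\label{sub}
\ln\Lambda_L+\ln\Lambda_0\le\ln\Lambda_{L'}+\ln\Lambda_{L-L'}
+C\,\frac NL\ln L .
\ee
Here and below, $C$ and $c$ are positive constants independent of $N$
and $L$.

Four odd functions will be used:
\begin{align*}
p(\alpha)&=\alpha+2\sum_{m\ge1}\frac{e^{-m\gamma}}m\sin m\alpha, &
\zeta(\alpha)&=\frac\alpha2+\sum_{m\ge1}\frac{\sin m\alpha}{m\cosh m\gamma},\\
\Theta(\alpha)&=\alpha+2\sum_{m\ge1}\frac{e^{-2m\gamma}}m\sin m\alpha, &
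\Phi(\alpha)&=\frac\alpha2+\sum_{m\ge1}
\frac{e^{-m\gamma}\sin m\alpha}{m\cosh m\gamma}.
\end{align*}
The first two are holomorphic for $|\im\alpha|<\gamma$, the last two for
$|\im\alpha|<2\gamma$. Note that $\Phi'(0)=\pi x_0/2$. Let
\[
\cK g(\alpha)=\frac1{2\pi}\int_{-\pi}^\pi\Theta'(\beta)g(\alpha-\beta)\,d\beta,
\]
and define $\cJ$ in the same way with $\Phi'$. These operators act on
sums of a linear and a $2\pi$-periodic function. Comparison of Fourier
coefficients gives
\be\label{inv}
(1+\cK)^{-1}=1-\cJ,\qquad(1+\cK)\zeta=p,\qquad(1+\cK)\Phi=\Theta .
\ee

In terms of the counting function
\be\label{count}
z(\alpha)=p(\alpha)+2ih-\frac1N\sum_{j=1}^n\Theta(\alpha-\alpha_j),
\ee
the Bethe equations that we need are
\be\label{bae}
z(\alpha_j)=s_j:=\frac{\pi(2j-n-1)}N,\qquad j=1,\ldots,n .
\ee
Consider a solution whose roots are distinct modulo $2\pi$ and satisfy
$|\im\alpha_j|<\gamma$. It determines a Bethe vector, which is continuous
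in the roots and in $h$. If nonzero, this is an eigenvector
\cite{SYY,No}, and its eigenvalue is the value at $\alpha=i(\gamma-2u)$ of
\be\label{eig}
\Lambda(\alpha)=e^{vL}\big[W(\alpha;h,\{\alpha_j\})
+W(-\alpha;-h,\{-\alpha_j\})\big],
\ee
\[
W(\alpha;h,\{\alpha_j\})=e^{hN}
\Big[\frac{\sinh\frac12(\gamma-i\alpha)}{\sinh\gamma}\Big]^N
\prod_{j=1}^n\frac{\sinh(\gamma+\frac i2(\alpha-\alpha_j))}
{\sinh\frac i2(\alpha_j-\alpha)} .
\]
The ratio of the second term in (\ref{eig}) to the first is
$(-1)^ne^{iNz(\alpha)}$. By (\ref{bae}) the poles cancel, so
$\Lambda(\alpha)$ is entire and $2\pi$-periodic.

Two results, both for $h=0$, are taken from the literature.

(a) (\cite{DKKMT}, Theorems 3--5, where the rapidity is $\alpha/2$.) For
$N$ large and all $n\le N/2$, Eqs.~(\ref{bae}) have a real solution
$\alpha_1<\dots<\alpha_n$, symmetric about $0$, for which (\ref{eig})
gives $\Lambda_L$. For every $g$ with integrable derivative,
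\[
\Big|\frac1N\sum_jg(\alpha_j)-\frac1{2\pi}\int_{-a}^agR_a\Big|
\le\frac CN\|g'\|_{L^1}.
\]
Here the periodic function $R_a$ and the number $a\le\pi$ satisfy
$R_a+\cK(1_{[-a,a]}R_a)=p'$ and $\frac1{2\pi}\int_{-a}^aR_a=n/N$.

(b) (Gaudin-Korepin formula \cite{Kor,KMT}.) For real roots that are
distinct modulo $2\pi$, the squared norm of the Bethe vector is a nonzero
multiple of
$\det[Nz'(\alpha_j)\delta_{jl}+\Theta'(\alpha_j-\alpha_l)]$.

We also need some properties of $\zeta$, which is the Jacobi amplitude
${\rm am}(I\alpha/\pi;k)$. Poisson summation gives
\[
\zeta'(\alpha)=\frac\pi{2\gamma}\sum_{j\in\mathbb Z}{\rm sech}\,
\frac{\pi(\alpha+2\pi j)}{2\gamma}.
\]
Hence $\re\zeta'>0$, and $\zeta$ is injective, in $|\im\alpha|<\gamma$.
Its inverse is $\zeta^{-1}(s)=\frac\pi I\int_0^s(1-k^2\sin^2t)^{-1/2}dt$,
holomorphic for $|\im s|<h_c$, where $\cosh h_c=1/k$. Integrating
vertically from the real axis,
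\[
|\im\zeta^{-1}(s)|\le\frac\pi I\int_0^{|\im s|}
\frac{dt}{\sqrt{1-k^2\cosh^2t}}<\frac{\pi I'}I=\gamma .
\]
Set
\[
P(\lambda)=\zeta(\pi+\lambda)-\frac\pi2,\qquad
e^{iP(\lambda)}=(\sn-i\cn)\Big(I+\frac{I\lambda}\pi;k\Big).
\]
The function $P$ is odd and continues holomorphically to
$|\re\lambda|<\pi$, where $P(2i\gamma-\lambda)=P(\lambda)$. The
meromorphic function $e^{iP}$ has simple zeros at $\pi+i\gamma$ and simple
poles at $\pi-i\gamma$, modulo $2\pi$ and $4i\gamma$, and no others. The
real function $Z(b)=-iP(ib)$ increases from $-h_c$ to $h_c$ on
$[-\gamma,\gamma]$, and $Z(b+2\gamma)=-Z(b)$. The curve $\Gamma$ of
\cite{SYY,No} is
\[
\overline h(b)=-Z(b),\qquad\overline v(b)=Z(b+2u),\qquad b\bmod4\gamma .
\]

To recover (\ref{D}), which has the form familiar from the planar Ising
crystal, put $U=I+iIb/\pi$ and $U'=U+i\omega$. Then
$\sn U=\cosh\overline h$, $\cn U=i\sinh\overline h$,
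$\sn U'=\cosh\overline v$ and $\cn U'=-i\sinh\overline v$. The identity
$\cn(U'-U)=\cn U\cn U'+\dn(U'-U)\sn U\sn U'$ and Jacobi's imaginary
transformation give $D(\overline h,\overline v)=0$. Since
$|\cn(\omega;k')|<\dn(\omega;k')<1$, the function $D+1$ is a positive
combination of $\cosh(h+v)$ and $\cosh(h-v)$, and $D(0,0)<0$. So $D=0$ is
an analytic oval of positive curvature. The parametrization covers it,
because $Z'(b)$ and $Z'(b+2u)$ never vanish together. The upper arc
corresponds to $|b|<\gamma$, and there $V''<0$ and
\be\label{V}
V(h)=\ve\big(P^{-1}(-ih)\big),\qquad\ve(\lambda):=-iP(\lambda+2iu).
\ee

\section{The Bethe equations near half filling}
The following fact will be used repeatedly.

(F) {\em A holomorphic map $F$ of the ball $\|x\|<r$ of a Banach space
into the ball $\|x\|\le r/4$ has exactly one fixed point $x^*$. It is
holomorphic in any parameters on which $F$ depends holomorphically, and
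$\|x-x^*\|\le2\|x-F(x)\|$ for $\|x\|\le r/4$.}

Indeed, by Cauchy's estimate $F$ contracts the smaller ball by a factor
$1/3$.

Fix $h_0<h_c$ and $0<\delta<1/2$ with $h_0+5\delta<h_c$. Choose
$\gamma_1<\gamma_2<\gamma_3<\gamma$ so that $\gamma_2>|\gamma-2u|$ and
$\zeta^{-1}$ maps $|\im s|\le h_0+5\delta$ into $|\im\alpha|<\gamma_1$.
For the moment $h$ may be complex, within $\delta$ of $[-h_0,h_0]$. We
take $0\le y\le y_0$, with $y_0$ small, and $N$ large. The sign $\simeq$
means equality up to $O(e^{-cN})$, uniformly in $y$ and $h$.

Let $\cal B$ be the Banach space of bounded holomorphic $2\pi$-periodic
functions on $|\im\alpha|<\gamma_3$. We look for a counting function
\be\label{ans}
z(\alpha)=\zeta(\alpha)+ih+\frac y2\alpha+\psi(\alpha),\qquad
\psi\in{\cal B},\quad\|\psi\|<r .
\ee
With $\alpha=\zeta^{-1}(s-ih+t)$, the equation $z(\alpha)=s$ reads
$t=-y\alpha/2-\psi(\alpha)$. Take $|\im s|<\delta$ and $|\re s|<4\pi$.
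If $r$ and $y_0$ are small, (F) gives a unique solution in $|t|<\delta$,
and it satisfies $|t|+\pi y\le\delta/4$. This defines an inverse
$\alpha(s)$ of $z$, holomorphic in $s$, $h$ and $\psi$, with
$|\im\alpha(s)|<\gamma_1$. By uniqueness,
$\alpha(s+\pi(1+y))=\alpha(s)+2\pi$, which extends it to the strip
$|\im s|<\delta$.

Set $\alpha_j=\alpha(s_j)$ for $j=1,\ldots,n+L$. The $s_j$ are equally
spaced over one period, so these points are distinct modulo $2\pi$. The
last $L$ of them are the holes, written
$\theta_l=\alpha_{n+l}=\pi+\lambda_l$. Let $g$ be $2\pi$-periodic,
bounded and holomorphic in $|\im\alpha|<\gamma_1$. When $g(\alpha(s))$ is
summed over the $s_j$, only the Fourier modes $e^{imNs}$ survive.
Therefore
\be\label{trap}
\frac1N\sum_{j=1}^{n+L}g(\alpha_j)=\frac1{2\pi}\int_{-\pi}^\pi
g(\beta)z'(\beta)\,d\beta+O\big(e^{-\delta N}\sup|g|\big).
\ee
Write $z=\frac{1+y}2\alpha+\tilde z$, and let $z_0$ be the mean of the
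periodic function $\tilde z$. The $s_j$ have mean $\pi y$, so
(\ref{trap}) with $g=\tilde z$ gives
\be\label{mean}
\frac1N\sum_{j=1}^{n+L}\alpha_j\simeq\pi y-z_0 .
\ee
Next take $g(\beta)=\Theta(\alpha-\beta)-(\alpha-\beta)$. After
integration by parts, the integral in (\ref{trap}) is $\cK\tilde z-z_0$.
Together with (\ref{mean}), this yields
\be\label{sumT}
\frac1N\sum_{j=1}^{n+L}\Theta(\alpha-\alpha_j)\simeq\cK z(\alpha)-\pi y,
\qquad|\im\alpha|<\gamma_3 .
\ee

Let $z^\sharp$ be the right side of (\ref{count}), evaluated on the
points $\alpha_1,\ldots,\alpha_n$ just defined. Then
$z^\sharp-z\in{\cal B}$, and the Bethe equations hold if $z^\sharp=z$.
This is the fixed point equation of the holomorphic map
\[
F(\psi)=\psi+(1-\cJ)(z^\sharp-z).
\]
By (\ref{inv}) and (\ref{sumT}),
\[
F(\psi)\simeq\frac1N\sum_{l=1}^L
\Big[\Phi(\alpha-\theta_l)-\frac{\alpha-\pi}2\Big],
\]
which has norm $O(y)$. So (F) applies once $y_0$ is small and $N$ is
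large. We obtain a solution of (\ref{bae}), holomorphic in $h$, with
\be\label{z}
z(\alpha)\simeq\zeta(\alpha)+ih+\frac{\pi y}2
+\frac1N\sum_{l=1}^L\Phi(\alpha-\theta_l).
\ee
At $\alpha=\theta_l$ these are the classical equations for the holes
\cite{BVV}, here with an imaginary twist and at positive density.

We now show that this solution gives $\Lambda_L$. As in \cite{BO}, the
argument starts from (a) and continues in $h$. Let $h=0$ and take the
roots of (a). By their symmetry, (\ref{bae}) reads
$(N-n)\alpha_j=O(N)$. So they are bounded, and (a) applies to any smooth
$g$. The equation for $R_a$ is equivalent to
$R_a=\zeta'+\cJ(1_{\rm out}R_a)$, where ``out'' is the complement of
$[-a,a]$ on the circle. The kernel of $\cJ$ has mass $1/2$, and it is
positive because $\Phi'$ is the convolution of $p'$ and $\zeta'/2\pi$.
Hence $R_a\ge\zeta'>0$. Integration over the circle gives
$\frac1{2\pi}\int_{\rm out}R_a=y$, and so
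$\|1_{[-a,a]}R_a-\zeta'\|_{L^1}=O(y)$. Moreover
\[
\zeta(\alpha)=p(\alpha)-\frac1{2\pi}\int_{-\pi}^\pi
\Theta(\alpha-\beta)\zeta'(\beta)\,d\beta .
\]
The counting function of these roots therefore has the form (\ref{ans}),
with $\|\psi\|=O(y+1/N)$. The roots are the points $\alpha(s_j)$, because
$|\zeta(\alpha_j)-s_j|<\delta$. So $\psi$ is the fixed point of $F$, and
the two solutions coincide at $h=0$.

The matrix in (b) is positive definite, since $z'>0$ on the real axis and
$\Theta'$ has positive Fourier coefficients. Thus the Bethe vector is
nonzero at $h=0$, and by continuity for small $h$. Since $\Lambda_L$ is a
simple eigenvalue, (\ref{eig}) equals $\Lambda_L$ for small real $h$.
Both are analytic, so they agree on $[-h_0,h_0]$. From now on $h$ lies in
this interval unless stated otherwise.

It remains to evaluate (\ref{eig}). For $g(\beta)=\sum_mg_me^{im\beta}$,
Eqs.~(\ref{trap}), (\ref{mean}) and (\ref{z}) give
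\begin{align*}
\frac1N\sum_{j=1}^ng(\alpha_j)&\simeq\sum_m\frac{g_m}{2\cosh m\gamma}
\Big(1-\frac1N\sum_le^{|m|\gamma+im\theta_l}\Big),\\
\frac1N\sum_{j=1}^n\alpha_j&\simeq-ih-\frac1{2N}\sum_l\lambda_l .
\end{align*}
Take $\im\alpha=\gamma_2$ and $x=\alpha-\alpha_j$. Then
$0<\im x<2\gamma$, and the $j$-th factor of $W$ is the exponential of
\[
\gamma+ix+\sum_{m\ge1}\frac{e^{imx}-e^{-2m\gamma-imx}}m .
\]
We sum over $j$ with the two formulas above. The term $h$ cancels, and
the hole $l$ contributes the series of $-iP(\alpha-i\gamma-\lambda_l)$.
The result is $W=W_0(1+O(e^{-cN}))$, where
\[
W_0(\alpha)=\exp\Big[N\sum_{m\ge1}\frac{e^{-2m\gamma}}m
\Big(1-\frac{\cos m\alpha}{\cosh m\gamma}\Big)\Big]
\prod_{l=1}^Le^{iP(\lambda_l+i\gamma-\alpha)} .
\]
On this line $\im\zeta>h_0+5\delta$, by the choice of $\gamma_1$ and the
injectivity of $\zeta$. So $\im z>\delta$, and the second term of
(\ref{eig}) is exponentially smaller than the first.

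On $\im\alpha=-\gamma_2$ the two terms exchange roles. The same
computation applies with the signs of $\alpha$, $h$, $\alpha_j$,
$\lambda_l$ reversed. It gives the same $W_0$, because $e^{iP(\lambda)}$
is invariant under $\lambda\to2i\gamma-\lambda$.

Between the two lines $W_0$ is holomorphic and periodic. Its only zeros
are simple ones at the holes, where $\Lambda(\alpha)$ vanishes too. By
the maximum principle, $e^{-vL}\Lambda/W_0\simeq1$ in the whole strip. At
$\alpha=i(\gamma-2u)$ this reads
\be\label{Lam}
\Lambda_L=\exp\Big(-Nf_0+vL-\sum_{l=1}^L\ve(\lambda_l)\Big)
\big(1+O(e^{-cN})\big),
\ee
with the known zero field value
\[
f_0=-2\sum_{m\ge1}\frac{e^{-2m\gamma}\sinh mu\,\sinh m(\gamma-u)}
{m\cosh m\gamma}.
\]

\section{The expansion in $y$ and $1/N$}
The equations for the holes can be written in a form that is analytic in
their distribution. Let $X$ be the Banach space of bounded holomorphic
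functions on $|s|<\delta$, and let $\rho$ be a linear functional on $X$
of small norm. Consider the equation for $q\in X$
\be\label{q}
q(s)=s-\rho\big[\Phi(\lambda(s)-\lambda(\cdot))\big],\qquad
\lambda(s)=P^{-1}(q(s)-ih).
\ee
If $\|q-s\|<\delta$, then $\lambda(s)$ stays in a compact subset of
$|\re\lambda|<\pi$, $|\im\lambda|<\gamma_1$, and the last term of the
equation is $O(\|\rho\|)$. This also holds for the complex $h$ allowed in
section 3. By (F) there is a unique solution, and
\[
E(\rho,h)=\rho\big[\ve(\lambda(\cdot))\big]=\rho\big[V(h+iq(\cdot))\big]
\]
is holomorphic in $(\rho,h)$. The second form follows from (\ref{V}). Two
choices of $\rho$ matter:
\[
\rho_{N,L}[G]=\frac1N\sum_{l=1}^LG\Big(\frac{\pi(2l-L-1)}N\Big),\qquad
\rho_y[G]=\frac1{2\pi}\int_{-\pi y}^{\pi y}G(s)\,ds .
\]
For both of them, and real $y$ and $h$, uniqueness gives
$q(-\bar s)=-\overline{q(s)}$. So $E$ is real.

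By (\ref{z}), the function $\lambda(s)=\alpha(s+\pi(1+y)/2)-\pi$ solves
(\ref{q}) for $\rho=\rho_{N,L}$ up to $O(e^{-cN})$. It has
$\|q-s\|\le\delta/4$, and its values at the nodes of $\rho_{N,L}$ are the
$\lambda_l$. The last statement of (F) and Eq.~(\ref{Lam}) then give
\[
-\frac1N\ln\Lambda_L\simeq f_0-vy+E(\rho_{N,L},h).
\]
The Euler-Maclaurin formula for the midpoint rule states that, in norm,
\[
\rho_{N,L}=\rho_y+N^{-2}\rho^{(1)}_y+O(yN^{-4}),\qquad
\rho^{(1)}_y[G]=-\frac\pi{12}\big(G'(\pi y)-G'(-\pi y)\big).
\]
Both $\rho_y$ and $\rho_y^{(1)}$ are holomorphic in complex $y$ near $0$,
with norm $O(y)$. Let $\cE(y,h)=E(\rho_y,h)$, and let $\cC(y,h)$ be the
derivative of $E$ at $\rho_y$ in the direction $\rho_y^{(1)}$. Then $\cE$
and $\cC$ are {\em analytic at $y=0$}, and uniformly in $0\le y\le y_0$
\be\label{sector}
-\frac1N\ln\Lambda_L=f_0-vy+\cE(y,h)+\frac{\cC(y,h)}{N^2}+O(N^{-4}).
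\ee

The Taylor coefficients follow by iterating (\ref{q}). Let $h=-Z(b)$ with
$|b|<\gamma$, and set
\[
\ell=\frac{x_0}{2Z'(b)} .
\]
Denote the mean over $[-\pi y,\pi y]$ by $\langle\cdot\rangle$, so that
$\rho_y=y\langle\cdot\rangle$. Since $\Phi$ is odd, $\langle q\rangle=0$
exactly. On this interval $q=s+O(y^2)$, and so
\[
\lambda(s)-\lambda(s')=\frac{q(s)-q(s')}{Z'(b)}
+\mbox{const}\,(s^2-s'^2)+O(y^3).
\]
With $\Phi(x)=\pi x_0x/2+O(x^3)$, Eq.~(\ref{q}) becomes
\[
(1+\pi\ell y)\,q(s)=s+\mbox{const}\;y\,(s^2-\langle s^2\rangle)+O(y^4).
\]
Up to $O(y^5)$, therefore,
\[
\langle q^2\rangle=\frac{\pi^2y^2}{3(1+\pi\ell y)^2},\qquad
\langle q^3\rangle=0,\qquad\langle q^4\rangle=\frac{\pi^4y^4}5 .
\]
Inserting these in $\cE=y\langle V(h+iq)\rangle$ gives
\be\label{E}
\cE=yV+\frac{\pi^2|V''|}6\,\frac{y^3}{(1+\pi\ell y)^2}
+\frac{\pi^4V''''}{120}\,y^5+O(y^6).
\ee
To this order the holes behave as free fermions with an excluded length.
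We decrease $y_0$ so that $\cE_{yy}\ge\pi^2|V''|y/2$ for $0\le y\le y_0$.

\section{Minimization and free energy singularity}
The sectors with $y>y_0$ must first be excluded. Let $L_0$ be the largest
even integer not above $y_0N$. By (\ref{sector}) and the bound on
$\cE_{yy}$, there is $\mu_0>0$ such that
$\ln\Lambda_{L_0}\le\ln\Lambda_0-cN$ whenever $\mu\le\mu_0$. For $N$
large, (\ref{sub}) then gives $\Lambda_L<\Lambda_{L-L_0}$ for all
$L>L_0$. So the largest eigenvalue with $L\ge0$ has $L\le L_0$. The
sectors $L\le0$ are handled by reversing the arrows. They do not lower
$f$ below $f_0$ as long as $v\ge-V(-h)$, that is above the lower arc of
$\Gamma$. Hence, for $-V(-h)\le v\le V(h)+\mu_0$,
\be\label{min}
f=\min_{0\le y\le y_0}\cF(y),\qquad\cF(y)=f_0+\cE(y,h)-vy .
\ee
For $\mu\le0$ the minimum lies at $y=0$. As $h_0<h_c$ is arbitrary and
$f$ is continuous, $f=f_0$ on $D\le0$.

For small $\mu>0$ the minimum $y^*$ solves $\cE_y=v$. By (\ref{E}),
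$\cE_y-V=\frac12\pi^2|V''|y^2G(y,h)$, with $G$ analytic and $G(0,h)=1$.
The equation for $y^*$ is therefore
\[
\pi y\sqrt{G(y,h)}=Y:=\sqrt{2\mu/|V''|}.
\]
By the inverse function theorem, $y^*$ is analytic in $(Y,h)$ at $Y=0$,
and so is $\cF(y^*)$. To find the first terms, put $t=\pi y$ in
(\ref{E}):
\[
\pi(\cF-f_0)=|V''|\Big[-\frac{Y^2t}2+\frac{t^3}6-\frac{\ell t^4}3
+\Big(\frac{\ell^2}2-\frac{V''''}{120V''}\Big)t^5+O(t^6)\Big].
\]
The minimum is at $t=Y+\frac43\ell Y^2+O(Y^3)$, and its value gives
\be\label{five}
\delta f=-\frac{|V''|}{3\pi}\Big[Y^3+\ell\,Y^4
+\Big(\frac{7\ell^2}6+\frac{V''''}{40V''}\Big)Y^5+O(Y^6)\Big].
\ee
Separate the odd and even powers of $Y$ in this convergent series. Near
the open upper arc, $D$ is $\mu$ times a positive analytic function. This
proves (\ref{main}) near each point of that arc, with $A>0$.

The open lower arc follows from $f(h,v)=f(-h,-v)$. The two remaining
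points have $h=\pm h_c$ and $|v|=|Z(\gamma+2u)|<h_c$. The exchange
$h\leftrightarrow v$ leaves $f$ and $D$ invariant, and it sends these
points to points already treated. The local functions $A$ and $B$ are
unique, being fixed by the odd and even parts of an analytic function of
$\sqrt D$. They therefore agree on overlaps, and (\ref{main}) holds in a
neighborhood of all of $\Gamma$.

The pair $(b,d)$ is an analytic coordinate system near $\Gamma$, and
$D/d$ is analytic and positive. By compactness of $\Gamma$, the series
(\ref{series}) converges uniformly. On the open upper arc set
$Q=\sqrt{1+V'^2}$ at the foot of the normal. Then
\[
\mu=Qd+O(d^2),\qquad|V''|=\kappa Q^3+O(d),\qquad w=Z'(b)\,Q,
\]
and (\ref{five}) gives the stated $c_3$ and $c_4$. These formulas hold on
the whole curve, because the two symmetries act as $b\to b+2\gamma$ and
$b\to-b-2u$ and preserve $\kappa$ and $w$. Theorem A is proven.

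For (\ref{two}), put $R=|\delta_n|^{1/2}+|\delta_t|$. The signed distance
from $\Gamma$ is $\delta_n+\kappa\delta_t^2/2+O(R^3)$, and the foot of the
normal moves by $O(R)$. Substitution in (\ref{series}) gives the result.
For (\ref{hess}), the convergent series may be differentiated term by
term. In the orthonormal frame of the coordinates $(b,d)$, the Hessian
has diagonal entries $f_{dd}$ and $\kappa f_d+O(d^{3/2})$, and
off-diagonal entry $O(d^{1/2})$. Hence
\[
\cH=\kappa f_df_{dd}+O(d)
=\kappa\Big(\frac98c_3^2+\frac92c_3c_4\sqrt d\Big)+O(d),
\]
which is (\ref{hess}).

\section{Finite size corrections near $\Gamma$}
We first express $\cC$ through $\cE$, using dressed functions as in
\cite{BIK,NK}. Let $\lambda(s)$ solve (\ref{q}) for $\rho=\rho_y$, and put
$\lambda_\pm=\lambda(\pm\pi y)$. Define
\[
\cS g(\lambda)=\frac1{2\pi}\int_{\lambda_-}^{\lambda_+}
\Phi(\lambda-\lambda')g'(\lambda')\,d\lambda',\qquad
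\hat g=(1-\cS)^{-1}g,\qquad\hat g_\pm=\hat g(\lambda_\pm).
\]
We have $(\cS g)'=\cJ_*g'$, where $\cJ_*$ has the symmetric kernel
$\Phi'(\lambda-\lambda')/2\pi$ on the segment $[\lambda_-,\lambda_+]$. Its
norm is $O(y)$, so $\hat g$ is given by a convergent Neumann series.

For general $\rho$, Eq.~(\ref{q}) says that $\lambda(s)$ is the inverse of
\[
z_*(\lambda)=P(\lambda)+ih+\rho[\Phi(\lambda-\lambda(\cdot))].
\]
At $\rho=\rho_y$ this gives $z_*=\hat P+ih$, and in particular
\be\label{Ppm}
\hat P_\pm=\pm\pi y-ih .
\ee
Vary $\rho$ and $h$. Since $\delta\lambda(s)=-\delta z_*/z_*'$,
\begin{align*}
(1-\cJ_*)\,\delta z_*&=i\,\delta h
+\delta\rho[\Phi(\lambda-\lambda(\cdot))],\\
\delta E&=\delta\rho[\ve(\lambda(\cdot))]
-\frac1{2\pi}\int_{\lambda_-}^{\lambda_+}\ve'\,\delta z_*\,d\lambda .
\end{align*}
Substitute $\ve'=(1-\cJ_*)\hat\ve'$, and use that $\cJ_*$ is symmetric and
$\Phi$ is odd. The result is
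\[
\delta E=\delta\rho[\hat\ve(\lambda(\cdot))]
-\frac{i\,\delta h}{2\pi}(\hat\ve_+-\hat\ve_-).
\]
With $\nu_\pm=\hat\ve'(\lambda_\pm)/\hat P'(\lambda_\pm)$, it follows that
\be\label{first}
2\cE_y=\hat\ve_++\hat\ve_-,\qquad2\pi i\,\cE_h=\hat\ve_+-\hat\ve_-,\qquad
\cC=-\frac\pi{12}(\nu_+-\nu_-).
\ee
Since $\hat\ve(\lambda(s))=V(h+is)+O(y)$ in $X$, we also have
\be\label{C1}
\cC=-\frac{\pi^2}6|V''|\,y+O(y^2).
\ee

Now let the endpoints move, with $g$ fixed. Differentiation of
$\hat g=g+\cS\hat g$ gives
\[
\frac{\partial\hat g}{\partial\lambda_\pm}=\hat g'(\lambda_\pm)F_\pm,\qquad
F_\pm=\pm\frac1{2\pi}(1-\cS)^{-1}\Phi(\cdot-\lambda_\pm).
\]
The reflection $\lambda\to\lambda_++\lambda_--\lambda$ commutes with $\cS$
and exchanges $F_+$ and $F_-$. Therefore
\[
d(\hat g_+\pm\hat g_-)=\sigma_\pm\big[\hat g'(\lambda_+)\,d\lambda_+
\pm\hat g'(\lambda_-)\,d\lambda_-\big],
\]
where $\sigma_\pm=1+F_+(\lambda_+)\pm F_-(\lambda_+)$ are close to $1$
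and do not depend on $g$. Take $g=P$ and use (\ref{Ppm}). This gives
\[
\hat P'(\lambda_\pm)\,d\lambda_\pm=-\frac{i\,dh}{\sigma_+}
\pm\frac{\pi\,dy}{\sigma_-}.
\]
Then take $g=\ve$ and use (\ref{first}):
\[
\cE_{yy}=\frac{\pi\sigma_+}{2\sigma_-}(\nu_+-\nu_-),\qquad
\cE_{hh}=-\frac{\sigma_-}{2\pi\sigma_+}(\nu_+-\nu_-).
\]
So $\cC=-\frac\pi6\sqrt{-\cE_{yy}\cE_{hh}}$, the sign being fixed by
(\ref{C1}). The Legendre transform (\ref{min}) gives $\chi=1/\cE_{yy}$ and
$\cH=-\cE_{hh}/\cE_{yy}$ at $y=y^*$. Hence
\be\label{C}
\cC(y^*,h)=-\frac{\pi\sqrt{\cH}}{6\chi}.
\ee

It remains to minimize (\ref{sector}) over even $L$. Let
$0\le\mu\le\mu_0$, with $\mu_0$ so small that $y^*\le y_0/2$. The sectors
$L>L_0$ were excluded in section 5. Since $v+V(-h)\ge c$, the reversed
form of (\ref{sector}) gives $\Lambda_L<\Lambda_0$ for $-L_0\le L<0$, and
(\ref{sub}) excludes $L<-L_0$.

Write $L=Ny^*+\xi$, with $\xi$ unrestricted for the moment. The bound on
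$\cE_{yy}$ gives $\cF(y)-\cF(y^*)\ge c(y-y^*)^2(y+y^*)$. So the right side
of (\ref{sector}) exceeds $f+N^{-2}\cC(y^*,h)$ by at least
\[
N^{-2}\Big[c\,\xi^2\Big(y^*+\frac{|\xi|}N\Big)-C\,\frac{1+|\xi|}N\Big].
\]
For $|\xi|\le1$ the excess is at most $CN^{-2}(y^*+1/N)$. The optimal
$\xi$ is therefore bounded. For bounded $\xi$, Taylor's formula with
(\ref{E}) and (\ref{C1}) gives
\[
-\frac1N\ln\Lambda_L=f+\frac{\cC(y^*,h)}{N^2}+\frac{\Psi(\xi)}{N^3}
+O\Big(\frac{y^*}{N^3}+\frac1{N^4}\Big),
\]
\[
\Psi(\xi)=\frac{N\xi^2}{2\chi}+\frac{\pi^2|V''|}6(\xi^3-\xi).
\]
For two consecutive admissible values $\xi=t\pm1$,
\[
\Psi(t+1)-\Psi(t-1)=t\Big(\frac{2N}\chi+\pi^2|V''|\,t\Big).
\]
The bracket is positive, because $2/\chi\ge\pi^2|V''|y^*$ and
$Ny^*+t\ge1$. So $\Psi$ is smallest at the admissible $\xi$ in $[-1,1]$.
With (\ref{C}) and $y^*=O(\sqrt\mu)$, this proves Theorem B. In the window
of (\ref{window}) we have $Ny^*\to x$, and that formula follows from
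(\ref{sector}), (\ref{E}) and (\ref{C1}).

\appendix
\section{Appendix}
We first show that $f$ exists and is symmetric. Let $\cZ_{N,M}$ be the
partition function of the $N\times M$ torus, with $N$, $M$ even. On a
given $N_1\times M_1$ torus, some choice of the arrows on the two seams
carries a fraction at least $2^{-N_1-M_1}$ of the weight. Tile a large
torus by blocks with these boundary arrows. Fill the leftover columns with
up arrows and the leftover rows with right arrows, and let the lines that
cross them keep their orientation. This gives
\[
\liminf_{N,M\to\infty}\frac{\ln\cZ_{N,M}}{NM}\ge
\frac{\ln\cZ_{N_1,M_1}-(N_1+M_1)\ln2}{N_1M_1}.
\]
Taking the upper limit on the right shows that the joint limit exists.
Letting $M\to\infty$ first identifies it with $-\lim f_N$. Reflection in
the diagonal exchanges $N$ with $M$ and $h$ with $v$, so $f(h,v)=f(v,h)$.

The proof of (\ref{sub}) is a variant of Sheffield's cluster swapping
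\cite{Sh}. Consider a cylinder of $M$ rows with free ends. It has
${\cal N}\le3NM$ links. Its partition function $\cZ_L$ in the sector $L$
satisfies $M^{-1}\ln\cZ_L\to\ln\Lambda_L$.

Take one configuration in the sector $L$ and one in the sector $0$. Let
$H_1$, $H_2$ be their height functions on the faces of the universal
cover, both zero on a fixed face. The integer function
$\Delta=(H_1-H_2)/2$ changes by $\pm1$ across the links where the two
configurations differ, and by $0$ across the others. It increases by
$T=L/2$ around the cylinder. A link that separates the values $i$ and
$i+1$ receives the label $i$ mod $T$.

Choose a band of $L'/2$ consecutive labels, and reverse, in both
configurations, all links with labels in the band. The new heights are
$H_1-2G(\Delta)$ and $H_2+2G(\Delta)$, where $G(i+1)-G(i)$ is $1$ for $i$
in the band and $0$ otherwise. So the ice rule is preserved, and the new
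sectors are $L-L'$ and $L'$.

Let $S$ be the set of links carrying the first or the last label of the
band. Averaging over the $T$ positions of the band shows that one of them
has $|S|\le2{\cal N}/T$, and we use that one. At most two labels meet at
a vertex, and they are consecutive. So at a vertex that does not touch
$S$, the two configurations are either exchanged or unchanged. The
product of their weights therefore changes by a factor at most $C^{|S|}$.

The original pair can be recovered from the new pair, the set $S$, the
position of the band, and the value of $\Delta$ mod $T$ on one face.
Indeed, suppose $\Delta=i$ is known on a face. An adjacent link on which
the configurations differ has label $i-1$ or $i$. If both labels are in
the band, the link was reversed, and if neither is, it was not. Otherwise
it was reversed exactly when it belongs to $S$. This determines $\Delta$
on the next face, and so everywhere.

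There are at most $(eT/2)^{2{\cal N}/T}$ possible sets $S$. Hence
\[
\cZ_L\,\cZ_0\le T^2\,(CT)^{6NM/T}\,\cZ_{L'}\,\cZ_{L-L'} .
\]
Taking logarithms, dividing by $M$ and letting $M\to\infty$ gives
(\ref{sub}).

\end{document}
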